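\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[textwidth=165mm,textheight=235mm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Acal}{\mathcal{A}}
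\newcommand{\Ch}{\mathrm{C}_\bullet}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Df}{\mathbf{D}^{\mathrm f}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Adm}{\mathbf{Adm}}
\newcommand{\Iscr}{\mathscr{I}}
\newcommand{\Fscr}{\mathscr{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{The Cartan relations and local systems on classifying spaces\\ of noncompact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

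\begin{abstract}
Let $G$ be a connected Lie group. We determine, up to quasi-isomorphism, the category of finite dimensional smooth modules over the singular chains on $G$, or equivalently of finite dimensional representations of the Cartan relations. It is the perfect derived category of an explicit ring of invariant polynomials. It agrees with the category of $\infty$-local systems on $BG$ if and only if $G$ is amenable, and we decide exactly when the comparison functor is faithful and when it is essentially surjective. We then show that admissible representations of the Cartan relations describe the $\infty$-local systems on $BG$ for every connected Lie group. For semisimple groups with finite center, these are finite complexes of Harish-Chandra modules.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected Lie group with Lie algebra $\g$, and let $\Ch(G)$ be its DG algebra of smooth singular chains. Arias Abad \cite{A} identified the category $\Mod(\Ch(G))$ of sufficiently smooth finite dimensional modules with a category of representations of the DG Lie algebra $\TT\g$ that encodes the Cartan relations. Since $G$ is the loop space of $BG$, a module over $\Ch(G)$ is an $\infty$-local system on $BG$. The motivation given in \cite{A} is that the Cartan relations should therefore describe these local systems infinitesimally. For compact groups this was carried out in \cite{AQ,APQ}.

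We settle the question for all connected Lie groups. Write $\D(\Mod(\Ch(G)))$ for the category obtained by inverting the quasi-isomorphisms in $\Mod(\Ch(G))$. Write $\Loc(BG)$ for the derived category of all DG modules over $\Ch(G)$ with finite dimensional cohomology, that is, of $\infty$-local systems of finite rank. There is a tautological functor
\[
\Fscr\colon \D(\Mod(\Ch(G)))\longrightarrow \Loc(BG).
\]
Choose a maximal compact subgroup $K$, with Lie algebra $\kk$, and a $K$-invariant Levi subalgebra $\lv\subseteq\g$. Then $\h=\lv+\kk$ is a reductive Lie algebra. Consider the rings of invariant polynomials
\[
A=(\Sym^\bullet\h^*)^{\h},\qquad B=(\Sym^\bullet\kk^*)^{\kk}\cong \HH^\bullet(BG),
\]
with linear forms in degree $2$ and zero differential, and the restriction map $A\to B$. Our main results are the following.

\begin{theoremA}
There are equivalences of triangulated categories which make the following diagram commute up to natural isomorphism:
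\[
\xymatrix@C=6em{
\D(\Mod(\Ch(G)))\ar[r]^-{\Fscr}\ar[d]_-{\simeq}&\Loc(BG)\ar[d]^-{\simeq}\\
\Perf(A)\ar[r]^-{B\otimes^{\mathbf L}_A-}&\Perf(B).}
\]
\end{theoremA}

\begin{theoremB}
The functor $\Fscr$ is
\begin{enumerate}
\item[(a)] an equivalence if and only if it is full, if and only if $G$ is amenable;
\item[(b)] faithful if and only if $\rk\h=\rk\kk$;
\item[(c)] essentially surjective if and only if $A\to B$ is surjective.
\end{enumerate}
\end{theoremB}

Thus the finite dimensional description of local systems extends to all solvable groups and their compact extensions, and it fails for every other group. For instance, the action of $\SL_2(\RR)$ on the circle defines a local system which has no model in $\Mod(\Ch(\SL_2(\RR)))$.

The description becomes valid in general once finite dimensional representations are replaced by \emph{admissible} ones (Definition \ref{def:adm}). If $G$ is semisimple with finite center, these are the $(\g,K)$-modules of finite length. Let $\D(\Adm)$ be the category of representations of $\TT\g$ on bounded complexes of admissible modules, with the quasi-isomorphisms inverted.

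\begin{theoremC}
For every connected Lie group $G$, integration over simplices in $K$ defines an equivalence
\[
\D(\Adm)\longrightarrow\Loc(BG),
\]
whose composition with $\D(\Mod(\Ch(G)))\to\D(\Adm)$ is isomorphic to $\Fscr$.
\end{theoremC}

In particular, the de Rham complex of any $G$-manifold with finite dimensional cohomology has an admissible model on which all of $\TT\g$ acts strictly. Corollary \ref{cor:manifolds} also says exactly when it has a finite dimensional one.

\subsection*{Relationship with earlier work}

For compact simply connected $G$, Arias Abad and Quintero V\'elez \cite{AQ} compare two DG enhancements of the equivalence in \cite{A}. For compact connected $G$, Arias Abad, Pineda Montoya and Quintero V\'elez \cite{APQ} describe local systems on $BG$ by $L_\infty$-representations of $\TT\g$. Propositions \ref{prop:cartan} and \ref{prop:int} below are versions of these results and of the Koszul duality in \cite{BL1,GKM,AM}. We include proofs in the form that we need and claim no novelty for them. The corresponding statement for $D$-modules on the classifying stack of an algebraic group is in \cite[\S7.2]{DG}. For noncompact real groups, Getzler \cite{Ge} computes equivariant cohomology by adjoining smooth group cochains. Our question is instead how small a strict representation of $\TT\g$ can be.

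Three further ingredients have classical sources. The induction argument in \S\ref{sec:res} is of the kind used for equivariant complexes by Bernstein and Lunts \cite{BL2}. The difference between the cohomology computed with finite dimensional modules and the cohomology computed with all modules was studied by Hochschild and Mostow \cite{HM,Ho}, and it underlies the appearance of $\h$. The Artin--Rees property in enveloping algebras goes back to McConnell \cite{Mc}. The step that joins them is Proposition \ref{prop:small}, which shrinks a representation of $\TT\g$ while keeping the Cartan relations exact. The methods are elementary, and the results concern modules only: we prove nothing about models for the product of differential forms.

\medskip
The remaining sections are as follows.
\begin{itemize}
\item \S\ref{sec:prelim} introduces the categories and the subgroups of $G$ that we use.
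\item \S\ref{sec:main} proves Theorems A, B and C.
\item \S\ref{sec:examples} contains examples and the application to $G$-manifolds.
\item Appendix \ref{app} proves the Artin--Rees property for finite dimensional and for admissible modules.
\end{itemize}

\section{Conventions and preliminaries}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item The ground field is $\RR$, and differentials have degree $+1$.
\item The enveloping algebra of $\g$ is $U(\g)$. It is Noetherian. A $\g$-module is \emph{finitely generated} if it is so over $U(\g)$.
\item The radical of $\g$ is $\rr$, and $\n=[\g,\rr]$. The ideal $\n$ is nilpotent and acts nilpotently on every finite dimensional $\g$-module \cite[Ch.~I, \S5.3 and \S6.4]{Bo}. We write $J=\n U(\g)$, a two-sided ideal.
\item A connected Lie group is amenable exactly when its Levi subalgebra is of compact type. The reader may take this as the definition.
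\item Connected Lie subgroups need not be closed, and they carry their own Lie group topology.
\item For a DG algebra $R$, we write $\D(R)$ for its derived category and $\Perf(R)$ for the smallest strictly full triangulated subcategory that contains $R$. A superscript $\mathrm f$ selects the objects with finite dimensional total cohomology.
\end{itemize}

\subsection{Cartan modules}

A representation of $\TT\g$ is a complex $V$ with operators $L_x$ of degree $0$ and $i_x$ of degree $-1$, linear in $x\in\g$, such that
\[
[d,i_x]=L_x,\qquad [L_x,L_y]=L_{[x,y]},\qquad [L_x,i_y]=i_{[x,y]},\qquad [i_x,i_y]=0 .
\]
The first relation shows that $\g$ acts trivially on $\HH(V)$.

\begin{definition}
Let $P\subseteq G$ be a connected Lie subgroup with Lie algebra $\p$. A \emph{$(\g,P)$-module} is a $\g$-module which is a union of finite dimensional $\p$-submodules that integrate to $P$. A \emph{Cartan $(\g,P)$-module} is a representation $V$ of $\TT\g$ such that each $V^n$ is a $(\g,P)$-module.
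\end{definition}

Cartan $(\g,P)$-modules form a DG category, whose morphisms are the graded maps commuting with $\TT\g$. We write $\D(\g,P)$ for the quotient of its homotopy category by the acyclic objects. Short exact sequences give triangles in $\D(\g,P)$.

Since contractions lower degrees, the truncation
\[
\tau^{\le n}V=(\cdots\to V^{n-1}\to\ker d\to0)
\]
is a Cartan submodule of $V$. The quotient $\tau^{\le n}V/\tau^{\le n-1}V$ maps quasi-isomorphically onto the trivial module $\HH^n(V)[-n]$. Hence
\begin{equation}\label{generated}
\text{$\Df(\g,P)$ is generated by the trivial module $\RR$ under shifts and cones.}
\end{equation}

We shall use the following standard fact \cite[\S10.2]{KS}.

\begin{lemma}\label{lem:loc}
Let $\mathcal K$ be a full triangulated subcategory of the homotopy category of Cartan modules, and let $\mathcal K'\subseteq\mathcal K$ be a full triangulated subcategory. Suppose that every object of $\mathcal K$ receives a quasi-isomorphism from an object of $\mathcal K'$, or that every object of $\mathcal K$ admits a quasi-isomorphism to an object of $\mathcal K'$. Then the inclusion becomes an equivalence after inverting quasi-isomorphisms.
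\end{lemma}

\subsection{Three subgroups and two classes of modules}

Fix a maximal compact subgroup $K\subseteq G$. It is connected, and its inclusion is a homotopy equivalence. There is a Levi subalgebra $\lv$ invariant under $K$ \cite{Mo}. Let $H$ be the connected Lie subgroup with Lie algebra $\h=\lv+\kk$.

Let $\pi\colon G\to\overline G$ be the projection to the adjoint group of $\g/\rr$. Choose a maximal compact subgroup $\overline K\subseteq\overline G$ containing $\pi(K)$, and put $Q=\pi^{-1}(\overline K)$. Its Lie algebra $\q$ contains $\rr$.

\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item[(a)] The Lie algebra $\h$ is reductive, and every finite dimensional representation of $H$ is completely reducible.
\item[(b)] One has $\h=\kk$ if and only if $G$ is amenable.
\item[(c)] The group $Q$ is connected and amenable, and $K$ is a maximal compact subgroup of $Q$.
\end{enumerate}
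\end{lemma}

\begin{proof}
(a) Since $\lv$ is a semisimple ideal of $\h$, we have $\h=\lv\oplus\mathfrak c$, where $\mathfrak c$ is the centralizer of $\lv$ in $\h$. The image of $\mathfrak c$ in $\g/\rr\cong\lv$ is central, so $\mathfrak c\subseteq\rr$. Also $\mathfrak c\cong\h/\lv$ is a quotient of $\kk$. It is therefore both solvable and reductive, hence abelian.

Write $c\in\mathfrak c$ as $c=k-l$ with $k\in\kk$ and $l\in\lv$. On $\lv$ the operators $\ad l$ and $\ad k$ agree, so $l$ is a semisimple element of $\lv$. In a finite dimensional representation of $H$, both $l$ and $k$ then act semisimply. They commute, because $[k,l]=[c,l]=0$. So the center of $\h$ acts semisimply, which implies complete reducibility.

(b) If $\lv\subseteq\kk$, then $\lv$ is of compact type. Conversely, if $\lv$ is of compact type, the corresponding subgroup $L$ is compact and normalized by $K$. Then $LK$ is a compact subgroup, so $L\subseteq K$.

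(c) The space $G/Q\cong\overline G/\overline K$ is contractible, so $Q$ is connected. The Lie algebra $\q$ is an extension of a compact Lie algebra by $\rr$, so its Levi subalgebra is of compact type. The last assertion holds because $K\subseteq Q\subseteq G$.
\end{proof}

Let $\Fin$ be the class of finite dimensional representations of $G$. These are exactly the finite dimensional $(\g,H)$-modules, because $K\subseteq H$ and $\pi_1(K)\to\pi_1(G)$ is onto.

\begin{definition}\label{def:adm}
A finitely generated $(\g,Q)$-module is \emph{admissible} if it is annihilated by a power of $J$ and by an ideal of finite codimension in the center $Z(\lv)$ of $U(\lv)$. We write $\Adm$ for the class of admissible modules.
\end{definition}

Clearly $\Fin\subseteq\Adm$. If $G$ is semisimple with finite center, then $Q=K$ and $J=0$. In that case Harish-Chandra's finiteness theorem identifies $\Adm$ with the class of $(\g,K)$-modules of finite length.

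For a class $\Acal$ of modules, let $\D(\Acal)$ be the homotopy category of bounded Cartan modules with all components in $\Acal$, localized at the quasi-isomorphisms.

\subsection{Integration and local systems}\label{sec:int}

Let $V$ be a finite dimensional Cartan $(\g,G)$-module, with group action $\rho$. Define forms $\Phi^{(k)}\in\Omega^k(G,\End^{-k}V)$ by
\begin{equation}\label{form}
\Phi^{(k)}_g(gx_1,\dots,gx_k)=\rho(g)\,i_{x_1}\cdots i_{x_k},
\end{equation}
where $gx$ is the left translate of $x\in\g$. We use the following result.

\begin{theorem}[{\cite[\S3]{A}}]\label{thm:AA}
Letting a $k$-simplex $\sigma$ act on $V$ by $\int_{\Delta_k}\sigma^*\Phi^{(k)}$ makes $V$ a DG module over $\Ch(G)$. This construction identifies the category of finite dimensional Cartan $(\g,G)$-modules with $\Mod(\Ch(G))$.
\end{theorem}

Accordingly we identify $\D(\Mod(\Ch(G)))$ with $\D(\Fin)$. As in \cite{A}, we regard $\infty$-local systems on $BG$ as modules over chains on the loop space, and set $\Loc(BG)=\Df(\Ch(G))$. See \cite{Hol} for the comparison with other definitions. The map $\Ch(K)\to\Ch(G)$ is a quasi-isomorphism of DG algebras, so restriction is an equivalence
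\begin{equation}\label{GK}
\Loc(BG)\simeq\Df(\Ch(K)).
\end{equation}

Every Cartan $(\kk,K)$-module is a union of finite dimensional Cartan submodules. Thus Theorem \ref{thm:AA}, applied to $K$, makes it a module over $\Ch(K)$. By \eqref{form}, a graded map that commutes with $\TT\kk$ also commutes with $\Ch(K)$. We obtain a triangulated functor
\[
\Iscr\colon\D(\kk,K)\to\D(\Ch(K)),
\]
which does not change the underlying complex. Under \eqref{GK}, the functor $\Fscr$ is restriction to $(\kk,K)$ followed by $\Iscr$. The same recipe defines the functor of Theorem C.

\section{Equivalences of derived categories}\label{sec:main}

\subsection{Restriction to a subgroup}\label{sec:res}

\begin{proposition}\label{prop:res}
For every connected Lie subgroup $P\subseteq G$, the functor $\Res\colon\D(\g,P)\to\D(\p,P)$ is an equivalence.
\end{proposition}

\begin{proof}
For a Cartan $(\p,P)$-module $V$, put
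\[
\Ind V=U(\TT\g)\otimes_{U(\TT\p)}V .
\]
As a $\p$-module this is a quotient of $U(\TT\g)\otimes V$, with the adjoint action on the first factor. So it is a Cartan $(\g,P)$-module. The DG functor $\Ind$ is left adjoint to $\Res$.

The Poincar\'e--Birkhoff--Witt filtration of $\Ind V$ is an exhaustive increasing filtration by subcomplexes, with quotients
\[
\Sym^j(\TT\g/\TT\p)\otimes V,\qquad j\ge0.
\]
The complex $\TT\g/\TT\p$ is the cone of the identity of $\g/\p$. In characteristic zero its positive symmetric powers are therefore contractible. It follows that the unit $V\to\Res\Ind V$ is a quasi-isomorphism. In particular $\Ind$ preserves quasi-isomorphisms. The triangle identity now shows that the counit $\Ind\Res W\to W$ is a quasi-isomorphism as well.
\end{proof}

\subsection{Small models}

\begin{definition}\label{def:AR}
A class $\Acal$ of finitely generated $(\g,P)$-modules is an \emph{Artin--Rees class} if the following conditions hold.
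\begin{enumerate}
\item[(i)] It contains $\RR$, and it is closed under submodules, quotients, extensions within $(\g,P)$-modules, and tensor product with $\g^*$.
\item[(ii)] If $M$ is a finitely generated $(\g,P)$-module and $V\subseteq M$ is a submodule in $\Acal$, then there is a submodule $N\subseteq M$ with $N\cap V=0$ and $M/N\in\Acal$.
\end{enumerate}
\end{definition}

In Appendix \ref{app} we show that $\Fin$ is an Artin--Rees class for $P=H$, and that $\Adm$ is one for $P=Q$.

\begin{proposition}\label{prop:small}
If $\Acal$ is an Artin--Rees class of $(\g,P)$-modules, then $\D(\Acal)\to\Df(\g,P)$ is an equivalence.
\end{proposition}

\begin{proof}
Call a Cartan module \emph{coherent} if it is bounded and its components are finitely generated. Its cohomology is then finitely generated with trivial action, hence finite dimensional. We pass from arbitrary Cartan modules with finite dimensional cohomology to those with components in $\Acal$ in three steps, using Lemma \ref{lem:loc} each time.

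\emph{Step 1: bounded modules.} If $\HH(V)$ is finite dimensional, then $\tau^{\le b}V\to V$ and $V\to V/\tau^{\le a}V$ are quasi-isomorphisms for $b\gg0$ and $a\ll0$. Two applications of Lemma \ref{lem:loc} reduce us to bounded modules.

\emph{Step 2: coherent modules.} Let $V$ be bounded, with finite dimensional cohomology. Since $U(\TT\g)$ is a finitely generated $U(\g)$-module, any finite set of homogeneous elements generates a coherent Cartan submodule. Choose such a submodule $V_0$ with $\HH(V_0)\to\HH(V)$ onto.

Suppose this map is not injective, and let $n$ be the highest degree in which it has a kernel. Represent a basis of the kernel in degree $n$ by cocycles $z_1,\dots,z_s\in V_0^n$, and write $z_j=dy_j$ with $y_j\in V^{n-1}$. Then
\[
V_1=V_0+\sum_jU(\TT\g)y_j
\]
is a coherent Cartan submodule. It agrees with $V_0$ in degrees $\ge n$, because $U(\TT\g)$ lives in degrees $\le0$. The map $\HH(V_1)\to\HH(V)$ is onto, and it is now injective in degrees $\ge n$. Since $V$ is bounded, finitely many repetitions give a coherent submodule whose inclusion is a quasi-isomorphism.

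\emph{Step 3: components in $\Acal$.} Let $M$ be coherent. It is Noetherian, so it has a maximal acyclic Cartan submodule. Dividing by that submodule is a quasi-isomorphism, and the quotient has no nonzero acyclic Cartan submodule. We claim that a coherent module $M$ with this last property has all its components in $\Acal$.

Otherwise, let $n$ be the lowest degree with $M^n\notin\Acal$. The module of cocycles $Z^n$ is an extension of the finite dimensional trivial module $\HH^n(M)$ by $dM^{n-1}$, so $Z^n\in\Acal$. By (ii), there is a submodule $N_1\subseteq M^n$ with
\[
N_1\cap Z^n=0,\qquad M^n/N_1\in\Acal .
\]
Let $N_2$ be the kernel of the map of $\g$-modules
\[
M^n\to\Hom(\g,M^{n-1}),\qquad m\mapsto(x\mapsto i_xm).
\]
By (i), $M^n/N_2\in\Acal$. Put $N=N_1\cap N_2$. The quotient $M^n/N$ embeds in $M^n/N_1\oplus M^n/N_2$, so it lies in $\Acal$. Since $M^n$ does not, $N\ne0$.

For $m\in N$ we have
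\[
i_xm=0,\qquad i_x\,dm=L_xm\in N .
\]
So $N\oplus dN$ is a Cartan submodule of $M$. It is acyclic, because $d$ is injective on $N$. This contradiction proves the claim.
\end{proof}

\subsection{The Cartan model}

In this subsection $P$ is either $H$ or $K$. Its finite dimensional representations are completely reducible, so taking invariants is exact on $(\p,P)$-modules. Put $R_P=(\Sym^\bullet\p^*)^\p$.

Let $W$ be the Weil algebra of $\p$. It is a Cartan $(\p,P)$-module, its product is a morphism, and its unit $\RR\to W$ is a quasi-isomorphism. For a Cartan module $V$ that is bounded below, define
\[
\Car_P(V)=(W\otimes V)_{\mathrm{basic}}\cong(\Sym^\bullet\p^*\otimes V)^\p .
\]
This is a DG module over $R_P$. On the right the differential is $1\otimes d-\sum_a\xi^a\otimes i_{x_a}$, for dual bases $x_a$ and $\xi^a$; see \cite[Ch.~3--4]{GS}. Bounded below modules suffice to represent $\Df(\p,P)$, by Lemma \ref{lem:loc}.

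\begin{proposition}\label{prop:cartan}
The functor $\Car_P$ induces an equivalence $\Df(\p,P)\to\Perf(R_P)$. For $V\in\Df(\h,H)$ there is a natural isomorphism
\[
B\otimes_A^{\mathbf L}\Car_H(V)\cong\Car_K(V).
\]
\end{proposition}

\begin{proof}
The filtration by polynomial degree is finite in each total degree. The first page of its spectral sequence is
\[
(\Sym^\bullet\p^*\otimes\HH(V))^\p=R_P\otimes\HH(V).
\]
So $\Car_P$ preserves quasi-isomorphisms. It also preserves shifts and cones, and $\Car_P(\RR)=R_P$. We show that the induced map
\[
\alpha\colon\Hom_{\D(\p,P)}(\RR,V)\to\HH^0(\Car_P(V))
\]
is bijective. Let $j\colon V\to W\otimes V$ be the quasi-isomorphism $v\mapsto1\otimes v$.

A cocycle $c\in\Car_P(V)$ of degree zero is a morphism $c\colon\RR\to W\otimes V$. Multiplying the two Weil factors gives a chain map
\[
\mu\colon\Car_P(W\otimes V)\to\Car_P(V),\qquad \mu\circ\Car_P(j)=\mathrm{id}.
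\]
Since $\Car_P(j)$ is a quasi-isomorphism, $\mu$ induces its inverse in cohomology. Hence $\alpha(j^{-1}c)=[\mu(1\otimes c)]=[c]$, and $\alpha$ is onto.

Any morphism from $\RR$ to $V$ has the form $s^{-1}f$, where $s\colon V\to V'$ is a quasi-isomorphism and $f\colon\RR\to V'$ is a strict morphism. If $\alpha(s^{-1}f)=0$, then $1\otimes f(1)=db$ for some basic $b\in W\otimes V'$. The element $b$ is a null-homotopy of $j\circ f$. So $s^{-1}f=0$, and $\alpha$ is injective.

Apply this to all shifts of $V$. By \eqref{generated} and the five lemma, $\Car_P$ is fully faithful on $\Df(\p,P)$. Its essential image is the triangulated subcategory generated by $R_P$.

Finally, restriction from the Weil algebra of $\h$ to that of $\kk$ gives a natural map $B\otimes^{\mathbf L}_A\Car_H(V)\to\Car_K(V)$. It is an isomorphism for $V=\RR$, hence for all $V$ by \eqref{generated}.
\end{proof}

\subsection{Integration over a compact group}

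\begin{proposition}\label{prop:int}
The functor $\Iscr\colon\D(\kk,K)\to\D(\Ch(K))$ is an equivalence.
\end{proposition}

\begin{proof}
Consider the Cartan module
\[
\Lambda=U(\TT\kk)\otimes_{U(\kk)}\RR\cong\Lambda^\bullet\kk .
\]
The complex of morphisms from $\Lambda$ to $V$ is $V^K$. Taking invariants is exact, and $K$ acts trivially on $\HH(V)$. Therefore evaluation at $1\in\Lambda$ gives
\begin{equation}\label{rep}
\Hom_{\D(\kk,K)}(\Lambda,V[n])\cong\HH^n(V^K)=\HH^n(V).
\end{equation}
In particular, $\Lambda$ is a compact generator of $\D(\kk,K)$.

Let $\epsilon\colon\Ch(K)\to\Iscr(\Lambda)$ be the module map $\sigma\mapsto\sigma\cdot1$. By \eqref{form},
\[
\Phi_g^{(k)}(gx_1,\dots,gx_k)\cdot1=\Ad_gx_1\wedge\dots\wedge\Ad_gx_k .
\]
So the transpose of $\epsilon$ sends $\xi\in\Lambda^k\kk^*$, up to sign, to the cochain given by integrating the right invariant form with value $\xi$ at the identity. It thus identifies the dual of $\Lambda$ with the complex of right invariant forms inside the singular cochains. As $K$ is compact and connected, these forms compute its cohomology \cite{CE}. Hence $\epsilon$ is a quasi-isomorphism.

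Now $\Iscr$ preserves direct sums and sends the compact generator $\Lambda$ to the compact generator $\Ch(K)$. Since $\epsilon(1)=1$, formula \eqref{rep} shows that $\Iscr$ is bijective on morphisms from $\Lambda$ to any $V[n]$. A triangulated functor with these properties is an equivalence \cite[\S4.2]{Ke}.
\end{proof}

\subsection{The main equivalences}

\begin{proof}[Proof of Theorem A]
Propositions \ref{prop:small}, \ref{prop:fin}, \ref{prop:res} and \ref{prop:cartan} give equivalences
\begin{equation}\label{chain}
\D(\Fin)\longrightarrow\Df(\g,H)\longrightarrow\Df(\h,H)\longrightarrow\Perf(A).
\end{equation}
By \eqref{GK} and Propositions \ref{prop:int} and \ref{prop:cartan},
\[
\Loc(BG)\simeq\Df(\Ch(K))\simeq\Df(\kk,K)\simeq\Perf(B).
\]
We saw in \S\ref{sec:int} that $\Fscr$ corresponds to restriction from $(\h,H)$ to $(\kk,K)$. The last statement of Proposition \ref{prop:cartan} identifies this restriction with $B\otimes_A^{\mathbf L}-$.
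\end{proof}

\begin{proof}[Proof of Theorem C]
The group $Q$ is amenable and has $K$ as a maximal compact subgroup. By Lemma \ref{lem:groups}(b), the subgroup playing the role of $H$ for $Q$ is $K$ itself. Let $\Fin_Q$ be the class of finite dimensional representations of $Q$. The first two arrows of \eqref{chain}, for the group $Q$, show that restriction
\[
\D(\Fin_Q)\to\Df(\kk,K)
\]
is an equivalence.

Every finitely generated $(\q,Q)$-module is finite dimensional. So $\Fin_Q$ is also an Artin--Rees class of $(\q,Q)$-modules, and $\D(\Fin_Q)\to\Df(\q,Q)$ is an equivalence by Proposition \ref{prop:small}. It follows that restriction $\Df(\q,Q)\to\Df(\kk,K)$ is an equivalence.

The functor in the theorem is the composition
\[
\D(\Adm)\to\Df(\g,Q)\to\Df(\q,Q)\to\Df(\kk,K)\xrightarrow{\ \Iscr\ }\Df(\Ch(K))\simeq\Loc(BG).
\]
The first arrow is an equivalence by Propositions \ref{prop:small} and \ref{prop:adm}, and the second by Proposition \ref{prop:res}. The third was just treated, and the fourth is Proposition \ref{prop:int}. Compatibility with $\Fscr$ was noted in \S\ref{sec:int}.
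\end{proof}

\subsection{The comparison functor}

We recall Chevalley's description of invariants. For a reductive Lie algebra $\p$, the ring $(\Sym^\bullet\p^*)^\p$ is polynomial on $\rk\p$ generators. Their degrees $2d_i$ satisfy $\sum_i(2d_i-1)=\dim\p$. After complexification, it is the ring of Weyl group invariants on a Cartan subalgebra.

We write $A^+$ and $B^+$ for the augmentation ideals. The $B$-module $\RR=B/B^+$ lies in $\Perf(B)$, by the Koszul resolution.

\begin{lemma}\label{lem:residue}
If the $B$-module $\RR$ is isomorphic in $\D(B)$ to $B\otimes^{\mathbf L}_AN$ for some $N\in\Perf(A)$, then $A\to B$ is surjective.
\end{lemma}

\begin{proof}
Put $\overline B=B/A^+B$. The map $A\to\overline B$ factors through $\RR$, so
\[
\overline B\otimes_B^{\mathbf L}\RR\;\cong\;\overline B\otimes^{\mathbf L}_AN\;\cong\;\overline B\otimes_\RR(\RR\otimes_A^{\mathbf L}N).
\]
The cohomology on the left is nonzero and is annihilated by $B^+$. The cohomology on the right is a free $\overline B$-module. Hence $\overline B=\RR$, that is, $B^+=A^+B$. Surjectivity follows by induction on the degree.
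\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem A we may replace $\Fscr$ by $B\otimes_A^{\mathbf L}-$. On the graded endomorphisms of the object $A$, this functor is the restriction map $A\to B$.

(a) If $G$ is amenable, then $\h=\kk$ and the functor is an equivalence, hence full. Conversely, suppose that it is full. Then $A\to B$ is onto.

Assume that $a\ne0$ is a homogeneous element of the kernel, of degree $2d$. Let $N\simeq A/(a)$ be the cone of $a\colon A[-2d]\to A$. Then
\[
\End_{\D(A)}(N)=(A/(a))^0\oplus(A/(a))^{2d-1}=\RR .
\]
On the other hand, $B\otimes_A^{\mathbf L}N\cong B\oplus B[1-2d]$ has at least two independent endomorphisms. This contradicts fullness.

So $A\cong B$. Comparing the degrees of the generators gives $\dim\h=\dim\kk$, and $G$ is amenable by Lemma \ref{lem:groups}(b).

(b) If the functor is faithful, then $A\to B$ is injective. Transcendence degrees give $\rk\h\le\rk\kk$. The opposite inequality always holds, since a Cartan subalgebra of $\kk$ is abelian and acts semisimply on $\h$.

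Conversely, if the ranks agree, then $\h$ and $\kk$ have a common Cartan subalgebra. Averaging over the Weyl group of $\h_{\mathbb C}$ gives an $A_{\mathbb C}$-linear retraction $B_{\mathbb C}\to A_{\mathbb C}$. Its real part is an $A$-linear retraction $B\to A$. Therefore each $N'\in\Perf(A)$ is a direct summand of $B\otimes^{\mathbf L}_AN'$ in $\D(A)$, and the map
\[
\Hom_{\D(A)}(N,N')\to\Hom_{\D(A)}(N,B\otimes_A^{\mathbf L}N')=\Hom_{\D(B)}(B\otimes_A^{\mathbf L}N,B\otimes_A^{\mathbf L}N')
\]
is injective.

(c) If $A\to B$ is onto, it has a section as a map of graded algebras, because $B$ is polynomial. Every $M\in\Perf(B)$ is then the image of $A\otimes^{\mathbf L}_BM$, formed along this section. The converse is Lemma \ref{lem:residue}.
\end{proof}

\section{Examples and group actions on manifolds}\label{sec:examples}

\begin{example}
If $G$ is semisimple, then $\h=\g$, and $\D(\Mod(\Ch(G)))$ is the perfect derived category of $(\Sym^\bullet\g^*)^\g$. The groups $\mathrm{SU}(2)$, $\SL_2(\RR)$ and the universal cover $\widetilde{\SL}_2(\RR)$ all give $\Perf(\RR[c])$, with $|c|=4$. Their categories of local systems are
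\[
\Perf(\RR[c]),\qquad \Perf(\RR[e])\ \text{ with }|e|=2,\qquad \Perf(\RR),
\]
respectively. Finite dimensional modules therefore miss the Euler class $e$ in the second case. In the third case they detect a class $c$, although $BG$ is contractible.
\end{example}

\begin{example}\label{ex:table}
All four combinations of the conditions in Theorem B(b) and (c) occur.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$G$ & $\Fscr$ faithful & $\Fscr$ essentially surjective\\ \hline
amenable & yes & yes\\
$\SL_2(\RR)$, $\mathrm{Sp}(2n,\RR)$, $\mathrm{SU}(p,q)$ with $pq>0$ & yes & no\\
$\SL_{2m+1}(\RR)$ with $m\ge1$, $\widetilde{\SL}_2(\RR)$ & no & yes\\
$\SL_{2m}(\RR)$ with $m\ge2$ & no & no\\ \hline
\end{tabular}
\end{center}
In the second row the ranks agree, so $A\to B$ is injective. It is not bijective, since the groups are not amenable. For $\SL_n(\RR)$ the ranks are $n-1$ and $\lfloor n/2\rfloor$. The image of $A$ is generated by the Pontryagin polynomials, so it is all of $B$ for odd $n$ and misses the Pfaffian for even $n$.
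\end{example}

Let $X$ be a manifold with a smooth action of $G$. Its $K$-finite differential forms make up a Cartan $(\g,K)$-module $\Omega(X)_K$. This module computes the de Rham cohomology of $X$, since both it and $\Omega(X)$ are quasi-isomorphic to the subcomplex of invariant forms. The complex $\Car_K(\Omega(X)_K)$ is the usual Cartan complex for the $K$-equivariant cohomology of $X$. By a \emph{model} of the action we mean a Cartan module isomorphic to $\Omega(X)_K$ in $\D(\g,K)$.

\begin{corollary}\label{cor:manifolds}
Suppose that $X$ has finite dimensional de Rham cohomology.
\begin{enumerate}
\item[(a)] The action has a model which is a bounded complex of admissible modules.
\item[(b)] It has a finite dimensional model if and only if its Cartan complex is isomorphic in $\D(B)$ to $B\otimes_A^{\mathbf L}N$ for some $N\in\Perf(A)$. This is always the case if $A\to B$ is onto.
\item[(c)] If $K$ acts transitively with finite stabilizers, then a finite dimensional model exists if and only if $A\to B$ is onto.
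\end{enumerate}
\end{corollary}

\begin{proof}
By Propositions \ref{prop:res} and \ref{prop:cartan}, restriction followed by $\Car_K$ is an equivalence $\Df(\g,K)\to\Perf(B)$. So (a) follows from Theorem C, and (b) follows from Theorems A and B(c). In case (c), the equivariant cohomology is $\RR$, and restriction to a point in degree zero is a $B$-linear quasi-isomorphism from the Cartan complex to $\RR$. Lemma \ref{lem:residue} then applies.
\end{proof}

\begin{example}
The group $\mathrm{SO}(n)$ acts transitively, with finite stabilizers, on the manifold of complete flags in $\RR^n$. For $n\ge2$, the action of $\SL_n(\RR)$ on this manifold therefore has a finite dimensional model if and only if $n$ is odd. The case $n=2$ is the action on the circle mentioned in the introduction.
\end{example}

\appendix
\section{The Artin--Rees property}\label{app}

Throughout the appendix, $U=U(\g)$.

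\begin{lemma}\label{lem:AR}
Let $V\subseteq M$ be finitely generated modules in one of the following situations.
\begin{enumerate}
\item[(a)] They are $U$-modules, and $I=J$.
\item[(b)] They are $U(\lv)$-modules, and $I$ is generated by an ideal of $Z(\lv)$.
\end{enumerate}
If a power of $I$ annihilates $V$, then $I^kM\cap V=0$ for large $k$.
\end{lemma}

\begin{proof}
The Rees ring $\bigoplus_kI^kt^k$ is left Noetherian. In case (a) it is a quotient of the enveloping algebra of
\[
\g\oplus\n t\oplus[\n,\n]t^2\oplus[\n,[\n,\n]]t^3\oplus\cdots,
\]
which is a finite dimensional Lie algebra because $\n$ is nilpotent. In case (b) it is generated over $U(\lv)$ by finitely many central elements.

The module $\bigoplus_kI^kMt^k$ is finitely generated over the Rees ring, and hence so is its submodule $\bigoplus_k(I^kM\cap V)t^k$. If the latter is generated in degrees at most $c$, then $I^kM\cap V\subseteq I^{k-c}V$ for $k\ge c$.
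\end{proof}

We call an operator \emph{algebraic} if it is annihilated by a nonzero polynomial.

\begin{lemma}\label{lem:x}
Let $M$ be a finitely generated $U$-module with $J^kM=0$, and let $x\in\rr$. Let $M_x$ be the space of vectors annihilated by some nonzero polynomial in $x$.
\begin{enumerate}
\item[(a)] The space $M_x$ is a submodule, and $x$ is algebraic on it.
\item[(b)] There is a submodule $N\subseteq M$ such that $N\cap M_x=0$ and $x$ is algebraic on $M/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\overline U=U/J^k$. Since $[x,\g]\subseteq\n$, we have $[x,U]\subseteq J$. So the surjection
\[
\n^{\otimes j}\otimes U/J\to J^j/J^{j+1}
\]
intertwines $\ad x\otimes1$ with $\ad x$. As $\n^{\otimes j}$ is finite dimensional, there is a polynomial $p\ne0$ with $p(\ad x)=0$ on $\overline U$.

Left and right multiplication by $x$ are commuting operators $\lambda$ and $\rho$ on $\overline U$, and they satisfy $p(\lambda-\rho)=0$. For any polynomial $f\ne0$, the algebra $\RR[s,t]/(p(s-t),f(t))$ is finite dimensional. So the ideal $(p(s-t),f(t))$ contains a nonzero polynomial $f^\sharp(s)$. Substituting $s=\lambda$ and $t=\rho$ gives the first inclusion below. Exchanging the roles of $s$ and $t$ gives a polynomial $f^\flat\ne0$ satisfying the second:
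\begin{equation}\label{ore}
f^\sharp(x)\,\overline U\subseteq\overline U f(x),\qquad \overline U f^\flat(x)\subseteq f(x)\,\overline U .
\end{equation}

If $f(x)m=0$, then $f^\sharp(x)$ annihilates $\overline Um$. Hence $M_x$ is a submodule. It is finitely generated, so a single polynomial $h\ne0$ annihilates it. This proves (a).

If $h(x)m\in M_x$, then $m\in M_x$, and so $h(x)m=0$. Thus $h(x)M\cap M_x=0$. By \eqref{ore}, the submodule $N=\overline Uh^\flat(x)M$ is contained in $h(x)M$. Also $h^\flat(x)$ annihilates $M/N$. This proves (b).
\end{proof}

\begin{proposition}\label{prop:fin}
The class $\Fin$ is an Artin--Rees class of $(\g,H)$-modules.
\end{proposition}

\begin{proof}
Condition (i) of Definition \ref{def:AR} is clear. For (ii), let $V$ be a finite dimensional submodule of a finitely generated $(\g,H)$-module $M$. We repeatedly replace $M$ by a quotient into which $V$ still injects.

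A power of $J$ annihilates $V$. By Lemma \ref{lem:AR}(a), we may assume that $J^kM=0$. Let $x_1,\dots,x_s$ be a basis of $\rr$. Since $V\subseteq M_{x_i}$, successive applications of Lemma \ref{lem:x}(b) allow us to assume that each $x_i$ is algebraic on $M$. By the Poincar\'e--Birkhoff--Witt theorem, the image of $U(\rr)$ in $\End(M)$ is then finite dimensional.

Choose a finite dimensional $H$-stable subspace $F$ that generates $M$. As $\lv\subseteq\h$,
\[
M=U(\rr)U(\lv)F=U(\rr)F,
\]
and this space is finite dimensional.
\end{proof}

For the last statement we use a theorem of Kostant \cite{Ko}: if an $\lv$-module $Y$ is annihilated by an ideal of finite codimension in $Z(\lv)$, and $F$ is a finite dimensional $\lv$-module, then $F\otimes Y$ is also annihilated by such an ideal.

\begin{proposition}\label{prop:adm}
The class $\Adm$ is an Artin--Rees class of $(\g,Q)$-modules.
\end{proposition}

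\begin{proof}
Closure under submodules, quotients and extensions is clear. Tensoring with $\g^*$ preserves finite generation, local $Q$-finiteness and nilpotence of the action of $\n$. It preserves the condition on $Z(\lv)$ by Kostant's theorem. This proves (i).

For (ii), let $V$ be an admissible submodule of a finitely generated $(\g,Q)$-module $M$. By Lemma \ref{lem:AR}(a), we may assume that $J^kM=0$. Since $\rr\subseteq\q$, we have $M_x=M$ for all $x\in\rr$. By Lemma \ref{lem:x}(a), each such $x$ is algebraic on $M$. Hence the image $E$ of $U(\rr)$ in $\End(M)$ is finite dimensional. It is an $\lv$-module under commutators.

If $F$ is a finite dimensional $Q$-stable subspace that generates $M$, then $M=U(\lv)U(\rr)F=U(\lv)F$. So $M$ is finitely generated over $U(\lv)$. Let $\mathfrak a\subseteq Z(\lv)$ be an ideal of finite codimension that annihilates $V$. By Lemma \ref{lem:AR}(b), $\mathfrak a^jM\cap V=0$ for some $j$.

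Put $Y=M/\mathfrak a^jM$, and consider
\[
\varphi\colon M\to\Hom(E,Y),\qquad\varphi(m)(e)=em+\mathfrak a^jM .
\]
The identity $e\,l\,m=l\,e\,m-[l,e]m$ shows that $\varphi$ is a map of $\lv$-modules. Its kernel $N$ is also stable under $\rr$, because $E$ is an algebra. So $N$ is a $\g$-submodule. Taking $e=1$ shows that $N\subseteq\mathfrak a^jM$, and thus $N\cap V=0$.

The quotient $M/N$ is a finitely generated $(\g,Q)$-module annihilated by $J^k$. As an $\lv$-module it embeds in $E^*\otimes Y$. By Kostant's theorem it is annihilated by an ideal of finite codimension in $Z(\lv)$. Therefore $M/N$ is admissible.
\end{proof}

\end{document}
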